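\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\sm}{\setminus}

\title{\textbf{A short proof that 10-tough chordal graphs are Hamiltonian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kabela and Kaiser showed that toughness at least $10$ forces a
  chordal graph to be Hamiltonian, and even Hamilton-connected
  [J.~Combin. Theory Ser.~B 122 (2017), 417--427]. We give a short
  elementary proof of both statements. It consists of a greedy choice
  of cliques, one application of Hall's marriage theorem, and an Euler
  tour.
\end{abstract}


\section{Introduction}
\label{sec:intro}

This note concerns Hamilton cycles in \emph{chordal} graphs, the graphs
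with no induced cycle of length four or more. A graph $G$ is
\emph{$t$-tough} if $|S|\geq t\cdot c(G-S)$ for every set $S$ of
vertices with $c(G-S)\geq 2$, where $c$ counts components. The notion
is due to Chv\'{a}tal~\cite{chva}, as is the main open problem about it:

\begin{conj}\label{conj:ch}
  For some constant $t$, all $t$-tough graphs with at least three
  vertices have a Hamilton cycle.
\end{conj}

Examples of Bauer, Broersma and Veldman~\cite{bbv} rule out any
$t<\frac94$ in general, and any $t<\frac74$ for chordal graphs. We refer
to~\cite{surv} for further background. The chordal case of
Conjecture~\ref{conj:ch} was settled by Chen, Jacobson, K\'{e}zdy and
Lehel~\cite{cjkl} with $t=18$, and Kabela and Kaiser~\cite{kk} lowered
the constant:

\begin{theorem}[Kabela and Kaiser]\label{t:main}
  If $G$ is a $10$-tough chordal graph with at least three vertices,
  then $G$ has a Hamilton cycle.
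\end{theorem}

Their argument relies on the hypergraph version of Hall's Theorem,
proved topologically by Aharoni and Haxell~\cite{ah}. It also needs a
K\"{o}nig-type equality for a family of auxiliary graphs and a weighted
counting lemma for trees. Two recent preprints reach smaller constants
by longer arguments. Huang~\cite{huang} obtains $t=5$ within the
framework of~\cite{kk}, using a new Hall-type theorem proved with
matroids. Chen and Tang~\cite{ct} obtain $t=2$ by an induction involving
recursively built bipartite graphs, exchanges of matchings, and clique
trees.

Our aim is a simple proof of Theorem~\ref{t:main}; we do not improve the
constant. The only results we use are Dirac's lemma on simplicial
vertices, the ordinary Hall's Theorem, and the existence of Euler tours.
The general plan comes from~\cite{kk}: represent the graph on a tree,
use toughness to find disjoint representatives, and arrange them along
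an Euler tour. The ordinary Hall's Theorem is applied to cliques of a
chordal graph in~\cite{ct} as well. The new ingredient is a greedy rule
that covers the graph by cliques, each clique after the first adding at
most four vertices. These cliques can be linked by single vertices,
whereas the links in~\cite{kk} may be edges, and so no hypergraph
matching is required.

Section~\ref{sec:bags} describes the rule and builds the cycle from the
links. Section~\ref{sec:hall} reduces the existence of the links to an
inequality, which is derived from toughness in Section~\ref{sec:tough}.
Section~\ref{sec:hc} treats Hamilton paths with prescribed ends.


\section{Tree representations and selected bags}
\label{sec:bags}

Complete graphs need no attention, so from now on $G$ is a non-complete
chordal graph with at least three vertices. We begin by constructing a
standard form of its representation by subtrees of a tree
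(cf.~Gavril~\cite{gavr}).

A vertex is \emph{simplicial} if its neighbours form a clique.
Dirac~\cite{dirac} proved that every non-complete chordal graph has two
non-adjacent simplicial vertices. Fix a maximal clique $B_0$ of $G$. By
Dirac's lemma, we can delete simplicial vertices one at a time until
just $B_0$ is left. Call the deleted vertices $v_n,\dots,v_1$, in the
order of deletion. Then the neighbours of $v_i$ in
$B_0\cup\{v_1,\dots,v_{i-1}\}$ form a clique $N_i$. We put
$B_i=N_i\cup\{v_i\}$ and call the cliques $B_0,\dots,B_n$ \emph{bags}.
Any two adjacent vertices lie in a common bag.

For $i\geq1$, let $p(i)$ be the largest $j$ such that $v_j\in N_i$, or
$0$ if there is no such $j$. Then $p(i)<i$, and since $N_i$ is a clique,
\begin{equation}\label{eq:parent}
  B_i\cap B_{p(i)}=N_i.
\end{equation}
Let $T$ be the tree with \emph{nodes} $0,\dots,n$ and root $0$ in which
each $i\geq1$ is joined to its parent $p(i)$ by an edge $e_i$. For a
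vertex $v$ of $G$, let $F_v$ be the subgraph of $T$ induced by the nodes
whose bags contain $v$. By~\eqref{eq:parent}, if we walk from a node of
$F_v$ towards the root, we stay in $F_v$ until we reach $i$ (when
$v=v_i$) or $0$ (when $v\in B_0$). Hence each $F_v$ is a subtree, and
$F_{v_i}$ consists of $i$ and some of its descendants.

We now \emph{select} some nodes. Select $0$ and put $H_0=B_0$. For
$i=1,\dots,n$ in turn, let $H_i$ be the set of vertices of $B_i$ that
lie in no bag of a previously selected node, and select $i$ if
\begin{itemize}
\item $|H_i|\geq4$, or
\item some vertex of $H_i$ lies in no bag $B_j$ with $j>i$.
\end{itemize}
In words, we take a bag when it offers four new vertices, or the last
chance to cover some vertex. Let $X$ be the set of selected nodes other
than $0$, and put $W_i=B_i\sm H_i$ for $i\in X$.

\begin{prop}\label{p:select}
  The sets $H_i$ with $i\in X\cup\{0\}$ partition $V(G)$. Moreover, for
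  every $i\in X$:
  \begin{enumerate}[(a)]
  \item each vertex of $W_i$ lies in $H_j$ for some selected $j<i$;
  \item $v_i\in H_i$ and $|H_i|\leq4$;
  \item if $|H_i|<4$, then some vertex of $H_i$ lies in no $W_j$ with
    $j\in X$.
  \end{enumerate}
\end{prop}

\begin{proof}
By the second selection rule, every vertex lies in the bag of some
selected node. Among the selected nodes $j$, it lies in $H_j$ precisely
for the first one whose bag contains it. This gives the partition
and~(a).

No bag before $B_i$ contains $v_i$, so $v_i\in H_i$. The set
$H_i\sm\{v_i\}$ is contained in $B_{p(i)}$. It is therefore empty if
$p(i)$ is selected. Otherwise it is contained in $H_{p(i)}$, which then
has at most three vertices. This proves~(b).

If $|H_i|<4$, then $i$ was selected because some vertex of $H_i$ lies in
no later bag. By~(a), a vertex of $H_i$ can lie in $W_j$ only if $j>i$,
and~(c) follows.
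\end{proof}

The next lemma combines two classical ideas. Its parity step is an easy
case of Jaeger's observation~\cite{jaeger} that two edge-disjoint
spanning trees yield a spanning Eulerian subgraph. The passage from the
Euler tour to the cycle is that of Harary and Nash-Williams~\cite{hnw}.

\begin{lemma}\label{l:ham}
  If each set $W_i$ with $i\in X$ contains two vertices, called the
  representatives of $i$, such that all $2|X|$ representatives are
  distinct, then $G$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Define a multigraph $M$ on $X\cup\{0\}$ by regarding each representative
$w$ of $i$ as an edge from $i$ to the selected node $j<i$ with
$w\in H_j$. Thus $w$ lies in the bags of both its ends. Since $G$ is not
complete, $X$ is non-empty.

Go through the nodes $i\in X$ in decreasing order, and if the current
degree of $i$ is odd, delete from $M$ one of the two representatives of
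$i$. Later steps do not affect the degree of $i$. In the end all nodes
of $X$ have even degree, and hence so does $0$. Every node of $X$ keeps
an edge to a smaller node, so the remaining multigraph is connected and
has an Euler tour.

The edges of the tour form a cyclic sequence of distinct vertices of
$G$. Between two consecutive terms, the tour passes through a node whose
bag contains both of them. For each selected node $i$, choose one
passage through $i$ and insert there all vertices of $H_i$ that are not
edges of the tour. Every vertex of $G$ now occurs exactly once, and
consecutive vertices share a bag. This is a Hamilton cycle.
\end{proof}


\section{Hall's theorem}
\label{sec:hall}

The representatives are supplied by the marriage theorem~\cite{hall}.

\begin{theorem}[Hall]\label{t:hall}
  A finite family of finite sets has a system of distinct
  representatives if, for every $k$, the union of any $k$ members of
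  the family has at least $k$ elements.
\end{theorem}

Applied to the family that lists each $W_i$ twice, it shows that the
hypothesis of Lemma~\ref{l:ham} holds whenever
\begin{equation}\label{eq:hall}
  \Bigl|\,\bigcup_{i\in Y}W_i\,\Bigr|\geq2|Y|
  \qquad\text{for every } Y\subseteq X.
\end{equation}


\section{Hall's condition and toughness}
\label{sec:tough}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G$ be $10$-tough. To verify~\eqref{eq:hall}, fix $Y\subseteq X$ and
put $S=\bigcup_{i\in Y}W_i$. We colour the nodes of $Y$ with three
colours and bound $|S|$ from below in two ways.

A node $i\in Y$ is \emph{grey} if $H_i\subseteq S$; in this case
$|H_i|=4$ by Proposition~\ref{p:select}(c). For every other $i\in Y$,
choose a vertex $u_i\in H_i\sm S$. It lies in neither $H_j$ nor $W_j$
for $j\in Y\sm\{i\}$, so
\begin{equation}\label{eq:private}
  \text{$i$ is the only node of $Y$ in $F_{u_i}$.}
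\end{equation}

We treat the non-grey nodes of $Y$ in decreasing order, cutting some
edges of $T$ as we go. At the turn of $i$, let $T_i$ be the subtree
formed by $i$ and those of its descendants that are still connected to
it. If $T_i$ contains $F_v$ for some vertex $v$ of $G$, we colour $i$
\emph{red} and cut the edge $e_i$. Otherwise we colour $i$ \emph{black}
and cut nothing. Let $g$, $r$ and $b$ be the numbers of grey, red and
black nodes.

Let $i$ be black. The subtree $F_{v_i}$ consists of $i$ and descendants
of $i$, and it is not contained in $T_i$. So it contains a cut edge
$e_j$ with $p(j)$ in $T_i$. Fix one such red node $j$ and call it the
\emph{partner} of $i$. Since $v_i$ lies in $B_j$ and in $H_i$, it lies
in $W_j$, and hence in $S$. Thus $S$ contains at least one vertex of
$H_i$ for each black $i$, and four for each grey $i$. These sets are
disjoint, so
\begin{equation}\label{eq:first}
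  |S|\geq4g+b.
\end{equation}

Suppose that two black nodes $i<k$ have the same partner $j$. Both lie
on the path from $p(j)$ to the root, so $k$ lies on the path from $p(j)$
to $i$, and therefore in $T_i$. Every edge of $T$ leaving $T_i$ is
incident with $i$ or with a red node. By~\eqref{eq:private}, the subtree
$F_{u_k}$ contains $k$ and no such edge. It is then contained in $T_i$,
which is impossible as $i$ is black. Hence the partners are distinct,
and
\begin{equation}\label{eq:partners}
  r\geq b.
\end{equation}

Now let $S'$ be the union of the sets $N_j$ over all red $j$.
By~\eqref{eq:parent}, a vertex $v$ lies in $S'$ exactly when $F_v$
contains a cut edge. So the vertices of $G-S'$ are those whose subtrees
lie within a single component of the forest left after all the cuts, and
the subtrees of two adjacent vertices of $G-S'$ lie in the same
component. The trees $T_j$ with $j$ red are distinct components of this
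forest, and each contains some $F_v$. Consequently $c(G-S')\geq r$. If
$r=1$, say $S'=N_j$, then the maximal clique $B_0$ has a vertex outside
$N_j$; its subtree lies in the component of the root, so
$c(G-S')\geq2$. Toughness therefore gives $|S'|\geq10r$ whenever
$r\geq1$, and this is trivial for $r=0$. By
Proposition~\ref{p:select}(b), each set $N_j\sm W_j=H_j\sm\{v_j\}$ has
at most three vertices, so
\begin{equation}\label{eq:second}
  |S|\geq|S'|-3r\geq7r.
\end{equation}

Adding~\eqref{eq:first} to~\eqref{eq:second} and
using~\eqref{eq:partners}, we get
\begin{equation}\label{eq:sum}
  2|S|\geq4g+b+7r=4|Y|+3(r-b)\geq4|Y|.
\end{equation}
This is~\eqref{eq:hall}, and Lemma~\ref{l:ham} provides a Hamilton
cycle.
\end{proof}


\section{Extension to Hamilton-connectedness}
\label{sec:hc}

Kabela and Kaiser~\cite{kk} also outline a proof of the following
strengthening. It follows from a little slack in the count above.

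\begin{theorem}[Kabela and Kaiser]\label{t:hc}
  In a $10$-tough chordal graph, any two distinct vertices $x$ and $y$
  are the ends of a Hamilton path.
\end{theorem}

\begin{proof}
We may assume that the graph is not complete. In the notation of
Section~\ref{sec:tough}, we claim that $|S|\geq2|Y|+2$ when $Y$ is
non-empty. If $r>b$, this follows from~\eqref{eq:sum}, as $|S|$ is an
integer. If $r=b=0$, it follows from~\eqref{eq:first}. If $r=b\geq1$,
then every red node is the partner of a smaller black node, so the
smallest non-grey node $i$ of $Y$ is black and has no red ancestor.
By~\eqref{eq:private}, the subtree $F_{u_i}$ lies in the component of
the root, whence $c(G-S')\geq r+1$. Then~\eqref{eq:second} improves to
$|S|\geq7r+10$, and the claim follows as in~\eqref{eq:sum}.

By the claim and Theorem~\ref{t:hall}, the representatives can be chosen
from the sets $W_i\sm\{x,y\}$. Let $i$ and $j$ be the selected nodes
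with $x\in H_i$ and $y\in H_j$. In the proof of Lemma~\ref{l:ham}, add
an extra edge $ij$ to $M$ (a loop if $i=j$) before adjusting the
parities. Dropping this edge from the resulting Euler tour leaves a
trail from $i$ to $j$ that visits every selected node. Write down $x$,
then the edges of the trail, then $y$. Inserting the remaining vertices
as before yields a Hamilton path from $x$ to $y$.
\end{proof}


\end{document}
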